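\documentclass[12pt,DIV=11,titlepage=false]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\B{{\mathbb B}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\sss{{\mathbb S}}
\def\cR{{\mathcal R}}
\def\id{{\rm id}}
\newcommand{\ie}{{\it i.e.\/}\ }
\newcommand{\cf}{{\it cf.}}
\newcommand{\opcit}{{\it op.cit.\/}\ }

\begin{document}

\title{Samples of matrices and the smash square of $H\B$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-.6in}

\begin{abstract}
\noindent{\bf \large Abstract}~~We give a short proof of the theorem of A.~Connes and
C.~Consani which describes, by means of reduced $k$-relations, the smash square
$H\B\wedge H\B$ of the $\Gamma$-set of the Boolean semifield. An element of this smash
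square is represented by a matrix, and the set of all matrices obtained by selecting
rows and columns, with repetitions allowed, does not depend on the representative.
The theorem follows by comparing sizes. A count of such selections also shows, without
the assembly map, that $H\Z\wedge H\Z$ and $H\Z$ are not isomorphic.
\end{abstract}

\tableofcontents

\section{Introduction}

Segal's $\Gamma$-spaces \cite{Segal}, with the smash product of M.~Lydakis \cite{Lyd},
are a standard tool of stable homotopy theory (\cf~\cite{DGM}). In \cite{CC}, A.~Connes
and C.~Consani proposed their discrete version as a foundation for algebra over $\F_1$;
we refer to \cite{Hor,Xu} for recent work in this direction. The smash product of two
$\Gamma$-sets is defined by a colimit which is not filtered, and the problem in
computing it is to decide when two representatives give the same element. Theorem~4.9
of \cite{CC} solves this problem for the Boolean semifield $\B$. It identifies
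$(H\B\wedge H\B)(k_+)$, naturally in $k_+$, with the pointed set $\cR(k)_+$ of
isomorphism classes of reduced $k$-relations. The purpose of this note is to derive the
full statement directly from the definition of the colimit (Theorem~\ref{main}).

The only earlier proof known to us is the one in \opcit It studies the connected
components of a category of representatives. The component of the base point is first
isolated using a notion of support (Lemmas~4.4 and~4.5). The other components are
retracted onto a category of $k$-relations (Lemma~4.7), which is in turn retracted onto
its reduced objects (Lemma~4.8). Most of the work consists in showing that each stage
of the simplification of a representative is compatible with morphisms.

The proof given here needs none of these compatibilities. We attach to a representative
the set of its \emph{samples}, \ie of the matrices formed by selecting rows and columns
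from it. This set is an invariant because a point in the image of a map has a preimage
(Lemma~\ref{invariance}). Two reduced matrices which define the same element are
therefore samples of each other, and this forces them to be isomorphic. We also keep
the zero row and the zero column indexed by the base points, so that the base point of
the smash product is treated like any other element. In Proposition~\ref{integers} we
count samples with weights and obtain a direct proof of Proposition~7.4 of \cite{CC},
which distinguishes $H\Z\wedge H\Z$ from $H\Z$.

The notion of a reduced relation and the way to reach one from a given representative
are those of \cite{CC}; the merging of equal rows and of equal columns is also known as
the biextensional collapse of a Chu space \cite{Pratt}. Our uniqueness argument borrows
two ideas.

$(i)$~M.~Gromov showed that a compact metric space is determined by its curvature sets,
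the sets of distance matrices of its finite sequences of points (\cite{Gromov},
\S\S\,1.19$_+$ and 3.27). A.~Vershik's matrix distributions \cite{Vershik} play the same
role for measurable functions of two variables. Samples are the finite, rectangular
analogue.

$(ii)$~In graph theory one knows that a strong homomorphism out of a twin-free graph is
injective (\cf~\cite{HHN}, \S\,2; for surjective morphisms of $k$-relations this is
Lemma~4.8\,$(ii)$ of \cite{CC}), and that weighted homomorphism numbers do not change
when twins are merged (\cf~\cite{Lovasz}).

No result from these sources is assumed below.

\section{$\Gamma$-sets and smash products}

In this section we fix the notation. The letters $X,Y$ stand for finite pointed sets,
and maps between pointed sets always preserve the base points. We write
$k_+=\{0,\ldots,k\}$, with base point $0$. A $\Gamma$-set is a functor $M$ from finite
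pointed sets to pointed sets such that $M(0_+)$ is a point; it is determined by its
restriction to the sets $k_+$. We write $f_*$ for $M(f)$.

\subsection{The $\Gamma$-sets $HR$ and $H\B$}

For a semiring $R$, the set $HR(X)$ consists of the functions
$a:X\setminus\{*\}\to R$. Its base point is the zero function, and a map $f$ acts by
\begin{equation}\label{push}
(f_*a)(x')=\sum_{f(x)=x'}a(x)\qquad (x'\neq *).
\end{equation}
Let $\B=\{0,1\}$, with $1+1=1$. We identify $a\in H\B(X)$ with the pointed subset
$A=\{*\}\cup a^{-1}(1)$ of $X$. A sum in $\B$ equals $1$ exactly when one of its terms
does, so $f_*A$ is the image $f(A)$. The base point of $H\B(X)$ is $\{*\}$.

\subsection{Generators and relations}

The smash product of two $\Gamma$-sets is defined by the colimit of pointed sets
\[
(M\wedge N)(k_+)=\varinjlim_{v:X\wedge Y\to k_+}M(X)\wedge N(Y).
\]
In other words, it is the pointed set generated by the symbols $[v;a,b]$, where
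$v:X\wedge Y\to k_+$, $a\in M(X)$ and $b\in N(Y)$, subject to the relations
\begin{align}
[v\circ(f\wedge g);a,b]&=[v;f_*a,g_*b], \label{rel}\\
[v;a,b]&=*\qquad\text{if $a=*$ or $b=*$}. \label{base}
\end{align}
In \eqref{rel} the maps $f:X'\to X$, $g:Y'\to Y$ and the elements $a\in M(X')$,
$b\in N(Y')$ are arbitrary. A map $\phi:k_+\to\ell_+$ acts by
$\phi_*[v;a,b]=[\phi\circ v;a,b]$.

\section{The smash square of $H\B$}

We first express reduced $k$-relations in terms of pointed maps. We then introduce the
invariant and prove the theorem.

\subsection{Matrices and $k$-relations}\label{sectmatrices}

We view a map $v:X\wedge Y\to k_+$ as a \emph{matrix} with rows $v(x,\cdot)$, $x\in X$,
and columns $v(\cdot,y)$, $y\in Y$. The zero row $v(*,\cdot)$ and the zero column
$v(\cdot,*)$ are part of the matrix.

\begin{defn}
$(i)$~A matrix is \emph{reduced} if its rows are pairwise distinct and its columns are
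pairwise distinct.

$(ii)$~Two matrices $v,w$ are \emph{isomorphic} if $v=w\circ(f\wedge g)$ for some
bijections $f,g$.
\end{defn}

Given a matrix $v$, let $p:X\to\bar X$ be the quotient map which identifies the indices
of equal rows, and let $q:Y\to\bar Y$ do the same for columns. If $p(x)=p(x')$ and
$q(y)=q(y')$, then $v(x,y)=v(x',y)=v(x',y')$. Thus
\begin{equation}\label{collapse}
v=\bar v\circ(p\wedge q)
\end{equation}
for a unique matrix $\bar v$. This matrix is reduced: if its rows $p(x)$ and $p(x')$
agree, then so do the rows $x$ and $x'$ of $v$, whence $p(x)=p(x')$; likewise for
columns.

A reduced $k$-relation in the sense of \cite{CC} is a map $F\times G\to k_+$, with $F,G$
non-empty finite sets, whose rows are non-zero and pairwise distinct, and whose columns
are so too. The pointed set $\cR(k)_+$ consists of these relations, up to bijections of
$F$ and of $G$, together with a base point. Adding a zero row and a zero column
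identifies the reduced $k$-relations with the non-zero reduced matrices. The only other
reduced matrix is the $1\times1$ zero matrix, which we match with the base point. Thus
\[
\cR(k)_+=\{\text{isomorphism classes of reduced matrices with entries in }k_+\}.
\]
In terms of $k$-relations, $v\mapsto\bar v$ erases the zero rows and columns and merges
the repeated ones, giving the base point when nothing is left. Hence the map denoted by
$r\circ\Gamma$ in \opcit sends a representative $(v;A,B)$ to
$\overline{v|_{A\wedge B}}$, and the action of $\phi:k_+\to\ell_+$ defined there is
$\cR_+(\phi)(v)=\overline{\phi\circ v}$.

\subsection{Samples}

\begin{defn}
Let $v:X\wedge Y\to k_+$ be a matrix and $A\subset X$, $B\subset Y$ pointed subsets.
The set of \emph{samples} of $(v;A,B)$ is
\[
S(v;A,B):=\{\,v\circ(s\wedge t)\mid m,n\geq0,\ \ s:m_+\to A,\ \ t:n_+\to B\,\}.
\]
\end{defn}

\begin{lem}\label{invariance}
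The set $S(v;A,B)$ depends only on $[v;A,B]\in(H\B\wedge H\B)(k_+)$.
\end{lem}

\begin{proof}
The maps $m_+\to f(A)$ are exactly the composites $f\circ s$ with $s:m_+\to A$, and
similarly for $g(B)$. Therefore $S(v\circ(f\wedge g);A,B)=S(v;f(A),g(B))$, so $S$
respects \eqref{rel}. If $A$ or $B$ is $\{*\}$, then $S(v;A,B)$ is always the same set,
that of all zero maps $m_+\wedge n_+\to k_+$. So $S$ respects \eqref{base}.
\end{proof}

\subsection{The isomorphism $H\B\wedge H\B\simeq\cR_+$}

For a matrix $v:X\wedge Y\to k_+$ we set $[v]:=[v;X,Y]\in(H\B\wedge H\B)(k_+)$.

\begin{thm}[Connes--Consani]\label{main}
$(i)$~For every $k\geq0$, the formula
\[
(H\B\wedge H\B)(k_+)\to\cR(k)_+,\qquad [v;A,B]\mapsto\overline{v|_{A\wedge B}}
\]
defines a bijection of pointed sets, with inverse $v\mapsto[v]$.

$(ii)$~These bijections form an isomorphism of $\Gamma$-sets
$H\B\wedge H\B\simeq\cR_+$.
\end{thm}

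\begin{proof}
$(i)$~By \eqref{rel}, one has $[v]=[w]$ when $v$ and $w$ are isomorphic. Thus
$v\mapsto[v]$ is defined on $\cR(k)_+$, and it is pointed by \eqref{base}. Applying
\eqref{rel} to the inclusions of $A$ and $B$, and then to the quotient maps in
\eqref{collapse}, we get
\begin{equation}\label{normal}
[v;A,B]=[v|_{A\wedge B}]=\big[\,\overline{v|_{A\wedge B}}\,\big].
\end{equation}
So $v\mapsto[v]$ is surjective, and $(i)$ follows once we show that it is injective.

Let $v:m_+\wedge n_+\to k_+$ and $w:m'_+\wedge n'_+\to k_+$ be reduced, with $[v]=[w]$.
Since $v$ is a sample of itself, it is a sample of $w$ by Lemma~\ref{invariance}:
\[
v=w\circ(s\wedge t),\qquad s:m_+\to m'_+,\quad t:n_+\to n'_+.
\]
If $s(x)=s(x')$, the rows $x$ and $x'$ of $v$ agree, and so $x=x'$. Thus $s$ is
injective, and so is $t$ for the same reason. This gives $m\leq m'$ and $n\leq n'$.
Exchanging $v$ and $w$ gives the opposite inequalities. Hence $s$ and $t$ are
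bijections, and $v$ is isomorphic to $w$.

$(ii)$~For $\phi:k_+\to\ell_+$, \eqref{normal} gives
$\phi_*[v]=[\phi\circ v]=[\,\overline{\phi\circ v}\,]$. The bijections of $(i)$ therefore
carry $\phi_*$ to $\cR_+(\phi)$. This shows both that $\cR_+$ is a functor and that the
bijections are natural.
\end{proof}

\begin{cor}
Two elements of $(H\B\wedge H\B)(k_+)$ with the same samples are equal.
\end{cor}

\begin{proof}
By \eqref{normal} they can be written as $[v]$ and $[w]$ with $v,w$ reduced. The above
proof that $v$ and $w$ are isomorphic uses only the equality of their sets of samples.
\end{proof}

\section{The smash square of $H\Z$}

Over a general semiring the rows and columns of a representative carry weights. Instead
of asking whether a given sample occurs, one can then count its occurrences. To separate
$H\Z\wedge H\Z$ from $H\Z$ it is enough to do this for the single pattern $(1\ \ 2)$.

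Let $\pi_j:2_+\to1_+$, $j=1,2$, be the map with $\pi_j^{-1}(1)=\{j\}$. For a
$\Gamma$-set $M$ we consider the Segal map
$\sigma_M=(\pi_{1*},\pi_{2*}):M(2_+)\to M(1_+)^2$.

\begin{prop}\label{integers}
Let $R$ be a semiring in which $0\neq1$. Then the $\Gamma$-sets $HR\wedge HR$ and $HR$
are not isomorphic. In particular, there is no isomorphism of $\sss$-algebras
(\ie of monoids for the smash product) between $H\Z\wedge H\Z$ and $H\Z$.
\end{prop}

\begin{proof}
The map $\sigma_{HR}$ is the identity of $R^2$, so it suffices to show that
$\sigma_{HR\wedge HR}$ is not injective. For $v:X\wedge Y\to2_+$, $a\in HR(X)$ and
$b\in HR(Y)$, set
\[
c(v;a,b):=\sum_{v(x,y)=1,\ v(x,y')=2}a(x)\,b(y)\,b(y')\ \in R,
\]
where the sum runs over triples $(x,y,y')$. The two conditions ensure that none of
$x,y,y'$ is a base point. We may therefore substitute \eqref{push} in
$c(v;f_*a,g_*b)$, and expanding the products gives $c(v\circ(f\wedge g);a,b)$. Moreover
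$c$ vanishes if $a=0$ or $b=0$. Thus $c$ is a function on $(HR\wedge HR)(2_+)$.

Using the identifications $1_+\wedge k_+=k_+=k_+\wedge1_+$, consider the row and the
column
\[
z=[\id_{2_+};1,(1,1)],\qquad z'=[\id_{2_+};(1,1),1].
\]
One has $c(z)=1$, while $c(z')=0$ since the sum is empty. Hence $z\neq z'$. On the other
hand, \eqref{rel} gives, for $j=1,2$,
\[
\pi_{j*}z=[\id_{1_+}\wedge\pi_j;1,(1,1)]=[\id_{1_+};1,1]
=[\pi_j\wedge\id_{1_+};(1,1),1]=\pi_{j*}z'.\qedhere
\]
\end{proof}

\begin{rem}{\rm
The use of the Segal map as an obstruction comes from the proof of Proposition~7.4 of
\cite{CC}. There it is applied to the target of the assembly map, and the passage back
to $H\Z\wedge H\Z$ relies on the surjectivity of the assembly map and on the description
of the endomorphisms of $H\Z$. The function $c$ makes these two steps unnecessary.}
\end{rem}

\begin{thebibliography}{99}

\bibitem{CC} A.~Connes, C.~Consani, \emph{Absolute algebra and Segal's $\Gamma$-rings:
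au dessous de $\overline{{\rm Spec}(\Z)}$}, J. Number Theory 162 (2016), 518--551;
arXiv:1502.05585. Statement numbers refer to the arXiv version.

\bibitem{DGM} B.~Dundas, T.~Goodwillie, R.~McCarthy, \emph{The local structure of
algebraic $K$-theory}, Algebra and Applications 18, Springer, London, 2013.

\bibitem{Gromov} M.~Gromov, \emph{Metric structures for Riemannian and non-Riemannian
spaces}, Modern Birkh\"auser Classics, Birkh\"auser, Boston, 2007.

\bibitem{HHN} H.~Hatami, J.~Hirst, S.~Norine, \emph{The inducibility of blow-up graphs},
arXiv:1108.5699.

\bibitem{Hor} R.~Horiuchi, \emph{On the sphere spectrum from the viewpoint of linear
logic}, arXiv:2608.13012.

\bibitem{Lovasz} L.~Lov\'asz, \emph{The rank of connection matrices and the dimension of
graph algebras}, arXiv:math/0408232.

\bibitem{Lyd} M.~Lydakis, \emph{Smash products and $\Gamma$-spaces}, Math. Proc.
Cambridge Philos. Soc. 126 (1999), 311--328.

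\bibitem{Pratt} V.~Pratt, \emph{Chu spaces}, Notes for the School on Category Theory and
Applications, University of Coimbra, 1999.

\bibitem{Segal} G.~Segal, \emph{Categories and cohomology theories}, Topology 13 (1974),
293--312.

\bibitem{Vershik} A.~Vershik, \emph{Classification of measurable functions of several
variables and matrix distributions}, arXiv:2311.01281.

\bibitem{Xu} L.~Xu, \emph{Hyper-operations and coherent plasmas over $\F_1$},
arXiv:2604.24568.

\end{thebibliography}

\end{document}
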